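\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PGSO}{PGSO}

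\begin{document}
\title[The Multiplicity Formula for Triality $\Spin(8)$]{An Uncertainty Principle \\ and the Multiplicity Formula for Triality $\Spin(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70, 11F27, 17A75}
\keywords{triality $\Spin(8)$, minimal representation, Arthur multiplicity formula}
\maketitle

\section{\bf Introduction}

In this paper we give a short proof of the Arthur multiplicity formula which Gan and Savin established for triality $\Spin_8$ in \cite[Thm. 16.8]{GS}. Let $E/F$ be a cubic extension of number fields and let $G$ be the associated quasi-split simply connected group of type $D_4$. The A-parameters $\psi$ in question are those whose $\SL_2(\C)$ is principal in a subgroup $\SL_3(\C)$ of the dual group. To an irreducible representation $\eta$ of the adelic component group, Gan and Savin attach a representation $\pi_\eta$ of $G(\A)$. It is a theta lift, inside a group of type $E_6$, from automorphism groups $H_C$ of twisted composition algebras. Their theorem says that the multiplicity of $\pi_\eta$ in the discrete spectrum is the dimension of the invariants in $\eta$ of the global component group $S_\psi$. We prove this for all such $\psi$ and $\eta$; the precise statement is Theorem \ref{T:main}.
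\vskip 5pt

The proof in \cite{GS} begins with a complete determination of the local theta correspondence. Over $p$-adic fields this involves Jacquet modules, a second theta correspondence in type $A_5$, the structure of degenerate principal series and wave front sets. The archimedean results, among them a uniqueness theorem for Fourier functionals, are deferred to another paper; the real correspondence was later computed in \cite{GLPS} from $K$-types, with the help of the {\tt atlas} software. The global argument uses the rigidity of minimal representations \cite{GS1} and a theorem on raising nilpotent orbits \cite{JLS}, and it ends with a count in four separate cases.
\vskip 5pt

We do not determine the local correspondence first. Let $\Theta$ be the tensor product of the full local theta lifts, not assumed to be irreducible or even nonzero. We compute the space of all $G(F)$-invariant functionals on $\Theta$, and show that they all give square-integrable functions. The space is finite-dimensional, and this fact produces the irreducible local representations as well as their global multiplicity.
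\vskip 5pt

The step which makes this possible is an uncertainty principle at one finite place. If an automorphic functional has no nondegenerate Fourier coefficient, then it defines distributions which are supported, together with their Fourier transforms, on the cubic cone $N_E(x)=N_E(y)$ in $E_v\oplus E_v$. The dual cone is $N_E(x)=-N_E(y)$. When $E_v$ is a field the two cones meet only at the origin, and so the distributions vanish.
\vskip 5pt

Like \cite{GS}, we take as known the construction of the dual pairs, duality theory for tori, and the basic properties of the minimal representation of $E_6$, including its automorphic realization. These properties are listed in \S\ref{SS:input}, and none of them concerns restriction to $G$. No result proved in \cite{GS} or \cite{GLPS} is used in the proof. Those papers also show that the full local lifts are irreducible and find their Langlands data, in particular their Satake parameters. We neither need nor reprove these local theorems.
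\vskip 5pt

The paper is arranged as follows.
\begin{itemize}
\item[-] In \S\ref{S:alg} we recall twisted composition algebras and the dual pairs $H_C\times G$, and prove two elementary lemmas on orbits.
\item[-] In \S\ref{S:min} we describe the Schr\"odinger quotient of the minimal representation, which has the same form over all local fields.
\item[-] In \S\ref{S:local} we use it to compute the nondegenerate Fourier functionals on a local theta lift.
\item[-] The uncertainty principle is proved and applied in \S\ref{S:unc}.
\item[-] In \S\ref{S:global} we express automorphic multiplicities for $G$ as sums of multiplicities for the groups $H_C$.
\item[-] In \S\ref{S:AMF} we label the packets and evaluate these sums.
\end{itemize}
\vskip 5pt

Several of the ideas below come from earlier work:
\begin{itemize}
\item Bounding a multiplicity by Heisenberg Fourier coefficients, and unfolding these coefficients for a theta lift, is the method of \cite{G2} and \cite{GS}. Its classical model is the theory of forms of low rank of Howe \cite{Ho} and Li \cite{Li}.
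\item The Schr\"odinger model comes from \cite{KS} and is studied further in \cite{MS} and \cite{KP}. The associated Fourier--Jacobi functor is applied to irreducibility questions in \cite{W}, \cite[\S 12]{GS} and \cite{HS}. Our uncertainty principle is proved by $p$-adic nonstationary phase, as in \cite{He}.
\item The labelling of the packets is that of \cite{GS}. The symmetric form (\ref{E:rule}) in which we write it is the analogue, for $H_C$, of Luo's formulation \cite{Lu} of Kaletha's correspondence for disconnected tori \cite{Ka}. Luo proves a general multiplicity formula for such groups; we give a direct argument for what we need.
\end{itemize}
\vskip 5pt

\noindent{\bf Conventions.} Representations are smooth, and a unitary representation is identified with its space of smooth vectors. At archimedean places, spaces are Fr\'echet, linear maps are continuous, tensor products are completed and coinvariants are Hausdorff. An irreducible representation is called a quotient of $\Theta$ if it receives a nonzero map from $\Theta$. We write $[R]=R(F)\backslash R(\A)$, and $\psi_0$ denotes a fixed nontrivial character of $F\backslash\A$ or of a local field.

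\section{\bf Twisted Composition Algebras and Dual Pairs}\label{S:alg}

In this section $k$ is a field of characteristic $0$ and $E$ is an \'etale cubic $k$-algebra, with norm $N_E$, adjoint $e\mapsto e^\#$ and discriminant algebra $K_E$.

\subsection{\bf Algebras of rank 2.}
We follow \cite[\S 36]{KMRT} and \cite{GS2}. By an {\em algebra} we mean an $E$-twisted composition algebra of rank $2$. This is a free $E$-module $C$ of rank $2$, with a nondegenerate quadratic form $Q$ and a quadratic map $c\mapsto c^*$, such that
\[ (ec)^*=e^\#c^*,\qquad Q(c^*)=Q(c)^\#,\qquad N_C(c):=b_Q(c,c^*)\in k. \]
Here $b_Q$ is the polar form of $Q$. Put $H_C=\Aut_E(C)$. Over $\bar k$, every algebra is isomorphic to the {\em split} algebra
\begin{equation}\label{E:split}
E\oplus E,\qquad Q(x,y)=xy,\qquad (x,y)^*=(y^\#,x^\#),
\end{equation}
for which $N_C(x,y)=N_E(x)+N_E(y)$.

Fix an \'etale quadratic algebra $K$, and define $K'$ by $[K']=[K][K_E]$ in $k^\times/k^{\times2}$. Let $C_0=E\otimes K'$, with $Q(c)=c\bar c$ and $c^*=\bar c^{\,\#}$. It is the split algebra when $K'$ is split. One has
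\[ H_{C_0}=T\rtimes\langle\sigma\rangle, \]
where $\sigma(c)=\bar c$ and $T$ is the $2$-dimensional torus of elements of $E\otimes K'$ with norm $1$ to both $E$ and $K'$. The involution $\sigma$ inverts $T$. By \cite[Thm. 11.1]{GS2},
\begin{equation}\label{E:torus}
T\cong\{x\in(E\otimes K)^\times: x\bar x\in k^\times\}/K^\times.
\end{equation}

\subsection{\bf Orientations.}\label{SS:orient}
We say that $C$ has {\em type $K$} if the two components of $\Isom(C_0,C)$ are defined over $k$. An {\em orientation} is a choice of one of them. It is a $T$-torsor, so it has a class $z\in H^1(k,T)$, and it identifies $H_C^0$ with $T$. The other orientation has class $z^{-1}$ and gives the inverse identification. By descent, oriented algebras are classified by $H^1(k,T)$. Moreover $H_C(k)=T(k)$ if $z^2\ne1$, and $H_C(k)\cong T(k)\rtimes\Z/2\Z$ if $z^2=1$.

\subsection{\bf Nondegenerate vectors.}
Call a pair $\Sigma=(e,b)\in E\times k$ {\em nondegenerate} if $b^2\ne4N_E(e)$. For $c\in C$ put
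\[ \Sigma(c)=(Q(c),N_C(c)), \]
and let $C^\circ$ be the set of $c$ for which $\Sigma(c)$ is nondegenerate. The next lemma is essentially the theory of reduced bases of \cite{GS2}.

\begin{lemma}\label{L:fibre}
(i) If $\Sigma$ is nondegenerate, the variety $\{c:\Sigma(c)=\Sigma\}$ is an $H_C$-torsor. Up to isomorphism there is exactly one algebra $C=C_\Sigma$ for which it has a $k$-point.

(ii) If $c\in C^\circ$, then $(c,c^*)$ is an $E$-basis of $C$ and the map $\Sigma(\cdot)$ is submersive at $c$. Two such bases differ by a matrix with determinant in $k^\times$.
\end{lemma}

\begin{proof}
We compute over $\bar k$ in the algebra (\ref{E:split}), where $T=\{(t,t^{-1}):N_E(t)=1\}$. On the fibre over $(e,b)$, the numbers $N_E(x)$ and $N_E(y)$ are the two distinct roots of $X^2-bX+N_E(e)$, and $\sigma$ exchanges them. If $r$ is a nonzero root, the half of the fibre on which $N_E(x)=r$ consists of the points $(x,e/x)$, and is a $T$-torsor. So the fibre is an $H_C$-torsor. Twisting $C$ twists this torsor, and exactly one twist makes it trivial. This proves (i).

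The determinant of $(c,c^*)$ is the scalar $N_E(x)-N_E(y)$, whose square is $b^2-4N_E(e)$. The differential of $\Sigma(\cdot)$ at $c$ is $u\mapsto(b_Q(c,u),\Tr_{E/k}b_Q(c^*,u))$. These two formulas give (ii).
\end{proof}

\subsection{\bf The dual pair.}
By the Springer construction \cite[Thm. 38.6]{KMRT}, $J=E\oplus C$ is a cubic Jordan algebra of dimension $9$, with adjoint
\begin{equation}\label{E:sharp}
(e,c)^\#=(e^\#-Q(c),\ c^*-ec).
\end{equation}
Its norm $n$ restricts to $N_C$ on $C$. For its trace form, $C$ is orthogonal to $E$, and the restriction to $C$ is $\langle c,c'\rangle=\Tr_{E/k}b_Q(c,c')$. The group $H_C$ is the pointwise stabilizer of $E$ in $\Aut(J)$.

We recall the standard construction of the dual pair (\cite{R}; see also \cite[\S 6]{GS}). To $J$ one attaches a Lie algebra of type $E_6$, whose automorphism group $G_J$ has two geometric components. The inclusions $k\subset E\subset J$ give
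\[ G_2\subset G=\Spin_8^E\subset G_J. \]
The subgroup $\Aut(J)$ of $G_J$ commutes with $G_2$, and $H_C$ commutes with $G$. The roots in $G_J$ of a split maximal torus $T_0$ of $G_2$ form a system of type $G_2$. Let $\alpha$ (short) and $\beta$ (long) be the simple roots, and $\varpi_\alpha,\varpi_\beta$ the fundamental cocharacters. The root group $U_\gamma\subset G_J$ is a copy of $k$ if $\gamma$ is long. If $\gamma$ is short it is a copy of $J$, which meets $G$ in $E$.

Let $N_J$ and $V_J$ be generated by the $U_\gamma$ with $\gamma$ positive on $\varpi_\beta$ and on $\varpi_\alpha$ respectively. They are the unipotent radicals of two maximal parabolic subgroups. The first one,
\[ N_J=U_\beta\,U_{\beta+\alpha}\,U_{\beta+2\alpha}\,U_{\beta+3\alpha}\,U_{2\beta+3\alpha}, \]
is a Heisenberg group with centre $U_{2\beta+3\alpha}$. Let $M_J$ be the centralizer of $\varpi_\beta$, and put $N=N_J\cap G$ and $M=M_J\cap G$.

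\subsection{\bf Characters of $N_J$.}
Linear forms on the abelianization of $N_J$ are quadruples $(a,x,y,d)\in k\oplus J\oplus J\oplus k$, listed in the order of the root groups above. Over a local or global field we view them as characters by means of $\psi_0$. They form an absolutely irreducible $M_J^0$-module. The coordinates, and the parametrization $x\mapsto u(x)$ of $U_{-\alpha}$, are such that
\[ \omega(x):=u(x)^{-1}\cdot(1,0,0,0)=(1,x,x^\#,n(x)). \]
The Zariski closure $\Omega$ of the set of multiples of the $\omega(x)$ is the cone of extreme weight vectors. It is stable under $M_J$, and its points satisfy
\begin{equation}\label{E:cone}
x^\#=ay,\qquad y^\#=dx.
\end{equation}
Restriction to $N$ is the projection onto $k\oplus E\oplus E\oplus k$ along $C\oplus C$. Both summands are stable under $M$, and the action on $C\oplus C=E^2\otimes_EC$ identifies $M$ with $\{g\in\GL_2(E):\det g\in k^\times\}$.

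For $\Sigma=(e,b)$, let $\psi_\Sigma$ be the character $(1,0,-e,b)$ of $N$; in the language of \cite{GS2} it is a reduced cube. By (\ref{E:sharp}), $\omega(c)$ restricts to $\psi_{\Sigma(c)}$ for $c\in C$, and its component in $C\oplus C$ is $(c,c^*)$.

\begin{lemma}\label{L:M}
For $c_1,c_2\in C^\circ$ there is $m\in M(k)$ with $m\,\omega(c_1)=\omega(c_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:fibre}(ii), some $m\in M(k)$ carries $(c_1,c_1^*)$ to $(c_2,c_2^*)$. Then $m\,\omega(c_1)$ has the form $(a,(e,c_2),(e',c_2^*),d)$. The first equation of (\ref{E:cone}) gives $c_2^*-ec_2=ac_2^*$, so $a=1$ and $e=0$. The points of $\Omega$ with $a=1$ are the $\omega(x)$, and the lemma follows.
\end{proof}

\section{\bf The Minimal Representation}\label{S:min}

\subsection{\bf A second Heisenberg group.}
Put
\[ X=U_{2\beta+3\alpha}\,U_{\beta+\alpha},\qquad Y=U_{-\beta-3\alpha}\,U_{-\alpha},\qquad N'_J=U_\beta XY. \]
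Then $N'_J$ is a Weyl conjugate of $N_J$ with centre $U_\beta$, and $X$, $Y$ are complementary Lagrangians. Note that $U_\beta X$ lies in $N_J$ and contains its centre. We have $Y=k\oplus J=Y_E\oplus C$, where $Y_E=Y\cap G=k\oplus E$. Since the commutator pairing is $H_C$-invariant, $C$ is the annihilator of $X_E=X\cap G$.

Over a local field, the Schr\"odinger representation of $N'_J$ with central character $\psi_0$ acts on the Schwartz space $\cS(Y)$. The group $Y$ acts by translations and $X$ by multiplication by characters.

\subsection{\bf Known properties.}\label{SS:input}
For $k$ local, let $\Pi$ be the minimal representation of $G_J^0(k)$. It is irreducible, and is a submodule of a degenerate principal series for the parabolic $M_JN_J$. As in \cite[\S 8.1]{GS}, this embedding is used to extend $\Pi$ to $G_J(k)$. We use the following facts.

\begin{itemize}
\item[(M1)] If $k$ is nonarchimedean, the space of coinvariants $\Pi_{U_\beta,\psi_0}$ is the Schr\"odinger representation $\cS(Y)$ of $N'_J$ \cite{KS,R,GS1}.
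\vskip 3pt

\item[(M1$'$)] If $k$ is archimedean, $\Pi$ is the space of smooth vectors of a unitary representation on $L^2(k^\times\times Y)$. The group $N'_J$ acts on the slice $\{t\}\times Y$ by the Schr\"odinger representation with central character $\psi_0(t\,\cdot)$, and the coroot $\beta^\vee(a)$ acts by a dilation of the variables which multiplies $t$ by $a^{\pm2}$ \cite{KS,T,F}. The annihilator of $\Pi$ is the Joseph ideal. Let $\mathfrak r$ be the Lie algebra of $\beta^\vee(\mathbb G_m)N'_J$ and $e_\beta$ a root vector. The Joseph ideal is the kernel of a homomorphism $U(\mathfrak g_J)\to U(\mathfrak r)[e_\beta^{-1}]$ which is the identity on $U(\mathfrak r)$ \cite{J}. (For $k=\C$ this applies to each factor of the complexified Lie algebra.)
\vskip 3pt

\item[(M2)] Let $k$ be nonarchimedean and $J=M_3(k)$. The eigencharacters of $\varpi_\beta(k^\times)$ on the unnormalized Jacquet module $\Pi_{N_J}$ have absolute value $|\cdot|^3$ or $|\cdot|^4$. Those of $\varpi_\alpha(k^\times)$ on $\Pi_{V_J}$ have absolute value $|\cdot|^6$ \cite{S,MS}.
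\vskip 3pt

\item[(M3)] If $J$ is defined over a number field $F$, then $\bigotimes'_v\Pi_v$ has a nonzero $G_J(F)$-invariant functional $\theta$, and the functions $g\mapsto\theta(g\phi)$ are automorphic forms on $G_J^0$.
\end{itemize}
\vskip 5pt

Property (M2) is read from the exponents of the Iwahori-spherical representation $\Pi$ of split $E_6$. In Bourbaki's numbering, its unnormalized exponents along a Borel subgroup are obtained by adding $0$, $\alpha_2$, $\alpha_3$, $\alpha_5$, $2\alpha_1+\alpha_3$ or $\alpha_5+2\alpha_6$ to the fourth fundamental weight
\[ 2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+4\alpha_5+2\alpha_6. \]
The numbers in (M2) are the coefficients of $\alpha_2$ and $\alpha_4$. The functional in (M3) is a residue of Eisenstein series (see \cite{GRS} and \cite{G1} for split and quaternionic groups). We use it for all $J$, in the form in which it is recalled as background in \cite[\S 14.3]{GS}.

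\subsection{\bf The Schr\"odinger quotient.}
Let $k$ be any local field.

\begin{lemma}\label{L:r}
There is an $N'_J$-map $r:\Pi\to\cS(Y)$ such that $D\mapsto D\circ r$ is a bijection from the space of tempered distributions on $Y$ onto $\Hom_{U_\beta}(\Pi,\psi_0)$. If $k$ is nonarchimedean, $r$ is surjective.
\end{lemma}

\begin{proof}
For nonarchimedean $k$ this is (M1). Let $k$ be archimedean, and let $\Pi_{\mathfrak r}\supset\Pi$ be the space of smooth vectors in $L^2(k^\times\times Y)$ for the group $\beta^\vee(k^\times)N'_J(k)$. The subspace $\Pi$ is stable under this group and dense in $L^2$, so it is dense in $\Pi_{\mathfrak r}$. By (M1$'$) and Sobolev's lemma, the elements of $\Pi_{\mathfrak r}$ are smooth maps $k^\times\to\cS(Y)$, and all compactly supported smooth maps occur. Let $r$ be evaluation at $t=1$. On $\Pi_{\mathfrak r}$ it has a continuous section, so $r(\Pi)$ is dense and $D\mapsto D\circ r$ is injective.

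Let $\ell\in\Hom_{U_\beta}(\Pi,\psi_0)$. There are $D_1,\dots,D_p\in U(\mathfrak g_J)$ with $|\ell(\phi)|\le\sum\|D_i\phi\|$. Let $\tau$ be the element of the enveloping algebra of $U_\beta$ which acts by $t$ if $k=\R$, and by $t\bar t$ if $k=\C$. Then $\ell\circ\tau=\ell$, so
\[ |\ell(\phi)|=|\ell(\tau^j\phi)|\le\sum_i\|D_i\tau^j\phi\|. \]
For large $j$, each $D_i\tau^j$ is congruent to an element of $U(\mathfrak r)$ modulo the Joseph ideal. Hence $\ell$ extends continuously to $\Pi_{\mathfrak r}$. The extension vanishes on $(t-1)\Pi_{\mathfrak r}+(\bar t-1)\Pi_{\mathfrak r}$. This subspace is the kernel of $r$: use a cutoff function, with Taylor's formula near $t=1$ and division by $t-1$ elsewhere. So $\ell$ factors through $r$.
\end{proof}

For $x\in J$ put $\lambda_x(\phi)=r(\phi)(0,x)$. Thus $\lambda_x=\lambda_0\circ u(x)$.

\begin{prop}\label{P:lambda}
(i) The functional $\lambda_x$ spans $\Hom_{N_J}(\Pi,\omega(x))$. No other character $(1,x,y,d)$ of $N_J$ is a quotient of $\Pi$.

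(ii) Assume that $\Sigma$ is nondegenerate or that $k$ is nonarchimedean. Then every element of $\Hom_N(\Pi,\psi_\Sigma)$ is obtained by applying a distribution on the fibre $\{c\in C:\Sigma(c)=\Sigma\}$ to the function $c\mapsto\lambda_c(\phi)$.
\end{prop}

\begin{proof}
(i) Conjugating by $u(x)$, we may take $x=0$. By Lemma \ref{L:r}, $\lambda_0$ spans the space of functionals which transform by $\psi_0$ under $U_\beta$ and are invariant under $X$. This line is stable under $N_J$ and under $\varpi_\alpha(k^\times)$. So $N_J$ acts on it by a quasi-character which is fixed by $\varpi_\alpha(k^\times)$. Such a quasi-character is trivial on $U_{\beta+2\alpha}$ and $U_{\beta+3\alpha}$, and hence equals $\omega(0)$.

(ii) Write the functional as $D\circ r$. Invariance under $X_E$ says that $D$ is a distribution on the subspace $C$ of $Y$. By (i), $\lambda_c(n\phi)=\psi_{\Sigma(c)}(n)\lambda_c(\phi)$ for $n\in N$. So $D$ is supported on the fibre, which suffices when $k$ is nonarchimedean. When $k$ is archimedean, $D$ is killed by the real coordinates of $\Sigma(c)-\Sigma$. These have independent differentials by Lemma \ref{L:fibre}(ii), so $D$ involves no transverse derivatives.
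\end{proof}

\section{\bf Local Theta Lifts}\label{S:local}

Let $k$ be a local field, let $C$ be an algebra over $k$, and let $\rho$ be an irreducible unitary representation of $H=H_C(k)$. It has dimension $1$ or $2$. Its full theta lift is the $G(k)$-module
\[ \Theta(\rho)=(\Pi\otimes\rho^\vee)_H. \]
For a representation $\pi$ of $G(k)$, put $\Wh_\Sigma(\pi)=\Hom_N(\pi,\psi_\Sigma)$. We call $\pi$ {\em nondegenerate} if $\Wh_\Sigma(\pi)\ne0$ for some nondegenerate $\Sigma$.

\subsection{\bf Fourier functionals.}
Fix $c\in C^\circ$. For a linear form $\xi$ on $\rho^\vee$, put
\begin{equation}\label{E:L}
L_\xi(\phi\otimes f)=\int_H\lambda_c(h\phi)\,\xi(hf)\,dh.
\end{equation}
By Proposition \ref{P:lambda}(i), $H$ acts on $\lambda_0$ by a quasi-character $\nu$, so that $\lambda_c(h\phi)=\nu(h)\lambda_{h^{-1}c}(\phi)$. The integral converges absolutely, because $r(\phi)$ is a Schwartz function and $h\mapsto h^{-1}c$ is a closed immersion of varieties.

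For $h\in H$, Lemma \ref{L:M} provides $m_h\in M(k)$ such that $m_hh$ fixes $\omega(c)$. Then $m_h$ fixes $\psi_{\Sigma(c)}$, and $\lambda_c\circ m_hh=\mu(h)\lambda_c$ for a nonzero scalar $\mu(h)$. Neither $m_h$ nor $\mu(h)$ depends on $\rho$. A change of variables gives
\begin{equation}\label{E:equiv}
L_\xi\circ m_h=\mu(h)\,L_{\xi\circ h}.
\end{equation}

\begin{prop}\label{P:local}
Let $\Sigma$ be nondegenerate. If $C_\Sigma\not\cong C$, then $\Wh_\Sigma(\Theta(\rho))=0$. If $\Sigma=\Sigma(c)$, then $\xi\mapsto L_\xi$ is a linear isomorphism of $\rho$ onto $\Wh_\Sigma(\Theta(\rho))$, and this space is irreducible under the stabilizer of $\psi_\Sigma$ in $M(k)$.
\end{prop}

\begin{proof}
By Proposition \ref{P:lambda}(ii), an element of $\Wh_\Sigma(\Theta(\rho))$ is a $\rho$-valued distribution on the fibre over $\Sigma$, equivariant under $H$ up to the twist by $\nu$. By Lemma \ref{L:fibre}(i), the fibre is empty in the first case and is a principal homogeneous space for $H$ in the second. Uniqueness of Haar measure shows that the equivariant distributions are the $L_\xi$. Since $r(\Pi)$ is dense, $L_\xi\ne0$ for $\xi\ne0$. Irreducibility follows from (\ref{E:equiv}).
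\end{proof}

\subsection{\bf The nondegenerate quotient.}

\begin{cor}\label{C:unique}
Up to isomorphism, $\Theta(\rho)$ has at most one nondegenerate irreducible unitary quotient $\pi$. If $\pi$ exists, then $\dim\Hom_{G(k)}(\Theta(\rho),\pi)=1$, and $\pi$ determines the pair $(C,\rho)$ up to isomorphism.
\end{cor}

\begin{proof}
Let $p:\Theta(\rho)\to\pi$ be a nonzero map to such a representation. It has dense image, so $\Wh_\Sigma(\pi)$ embeds in $\Wh_\Sigma(\Theta(\rho))$. By Proposition \ref{P:local} and Lemma \ref{L:M}, this embedding is an isomorphism for every nondegenerate $\Sigma$. Hence $\pi$ determines $C$, and by (\ref{E:equiv}) it determines $\rho$.

Let $p':\Theta(\rho)\to\pi'$ be another such map. We have just shown that some nonzero functional on $\Theta(\rho)$ factors through both $p$ and $p'$. So the closure of the image of $(p,p')$ is a proper submodule of $\pi\oplus\pi'$ with nonzero projections. By Schur's lemma, applied to Harish-Chandra modules if $k$ is archimedean, $\pi\cong\pi'$ and $p'$ is a multiple of $p$.
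\end{proof}

When this quotient exists we denote it by $\pi(\rho)$. Its existence will come from the global theory.

\section{\bf An Uncertainty Principle}\label{S:unc}

\subsection{\bf The local statement.}
Let $\cF$ be the Fourier transform on $\cS(C)$ for the form $\langle\ ,\ \rangle$.

\begin{lemma}\label{L:unc}
Let $k$ be nonarchimedean, let $E$ be a field and let $C$ be split. Then
\[ \cS(C)=\cS(C^\circ)+\cF\cS(C^\circ). \]
\end{lemma}

\begin{proof}
The complement $\Gamma$ of $C^\circ$ is the cone of zeros of $f(x,y)=N_E(x)-N_E(y)$. So $\cS(C^\circ)$ consists of the functions which vanish on $\Gamma$, and $\cF\cS(C^\circ)$ consists of those whose Fourier transform does. The gradient of $f$ for $\langle\ ,\ \rangle$ is $\nabla f(x,y)=(-y^\#,x^\#)$, and
\[ f(\nabla f(x,y))=-N_E(y)^2-N_E(x)^2. \]
On $\Gamma$ this equals $-2N_E(x)^2$, which vanishes only at the origin because $E$ is a field. Thus $C\smallsetminus\{0\}$ is covered by the open sets $C^\circ$ and $(\nabla f)^{-1}(C^\circ)$. The space $\cF\cS(C^\circ)$ contains functions which do not vanish at $0$. It therefore suffices to treat a function $\varphi$ with compact support $B\subset(\nabla f)^{-1}(C^\circ)$.

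For $\epsilon\in k^\times$ put $\varphi_\epsilon=\varphi\cdot\psi_0(\epsilon^{-2}f)$. Then $\varphi-\varphi_\epsilon$ vanishes on $\Gamma$. We show that the Fourier transform of $\varphi_\epsilon$ vanishes on $\Gamma$ when $\epsilon$ is small. Choose a lattice $\Lambda\subset C$ so small that $\varphi$ is $\Lambda$-invariant and
\[ \psi_0\big(\epsilon^{-2}f(c+\epsilon u)\big)=\psi_0\big(\epsilon^{-2}f(c)+\epsilon^{-1}\langle\nabla f(c),u\rangle\big) \]
for all $c\in B$, $u\in\Lambda$ and $|\epsilon|\le1$. This is possible by Taylor's formula. For $\gamma\in\Gamma$ and $c\in B$, the integral of $\varphi_\epsilon\cdot\psi_0(-\langle\gamma,\cdot\rangle)$ over $c+\epsilon\Lambda$ is a multiple of
\[ \int_\Lambda\psi_0\big(\epsilon^{-1}\langle\nabla f(c)-\epsilon^2\gamma,\ u\rangle\big)\,du. \]
Now $\epsilon^2\gamma\in\Gamma$, and the compact set $\nabla f(B)$ has positive distance from $\Gamma$. So for small $\epsilon$ the integrand is a nontrivial character of $\Lambda$ for all $c$ and $\gamma$, and the integral is $0$.
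\end{proof}

\subsection{\bf Existence of Fourier coefficients.}
From now on $E/F$ is a cubic extension of number fields and $K$ is an \'etale quadratic $F$-algebra. If $\ell$ is a $G(F)$-invariant functional on a representation of $G(\A)$ and $\Sigma\in E\times F$, put
\[ \ell_\Sigma(\phi)=\int_{[N]}\ell(n\phi)\,\overline{\psi_\Sigma(n)}\,dn. \]

\begin{prop}\label{P:exist}
Let $v$ be a finite place at which $E_v$ is a field, and let $\Pi_v$ be the minimal representation attached to the split algebra $C_v$ over $F_v$. Let $W$ be a representation of $G(\A^v)$, and let $\ell$ be a nonzero $G(F)$-invariant functional on $\Pi_v\otimes W$. Then $\ell_\Sigma\ne0$ for some nondegenerate $\Sigma$.
\end{prop}

\begin{proof}
Suppose that $\ell_\Sigma=0$ for all nondegenerate $\Sigma$. We first show that
\[ \ell^\beta(\phi):=\int_{[U_\beta]}\ell(u\phi)\,\overline{\psi_0(u)}\,du \]
vanishes. The group $Y_E(F)$ permutes simply transitively the characters of $[U_\beta X_E]$ which extend $\psi_0$. Expanding along $X_E$ and then along $N/U_\beta X_E$, we get
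\[ \ell^\beta(\phi)=\sum_{y\in Y_E(F)}\ \sum_{\Sigma\in E\times F}\ell_\Sigma(y\phi). \]
As a functional of $\phi_v\in\Pi_v$, $\ell^\beta$ factors through $\cS(Y_E(F_v))\otimes\cS(C_v)$. Only degenerate $\Sigma$ contribute to the sum, and their fibres do not meet $C_v^\circ$. By Proposition \ref{P:lambda}(ii), $\ell^\beta$ vanishes on $\cS(Y_E(F_v))\otimes\cS(C_v^\circ)\otimes W$.

The subgroup $\SL_2$ of $G_2$ with roots $\pm(\beta+2\alpha)$ commutes with $U_\beta$. Its Weyl element $w$ lies in $G(F)$, and so fixes $\ell^\beta$. It exchanges $X$ and $Y$. By Schur's lemma it acts on $\cS(Y)$ as a multiple of the Fourier transform for the bilinear form $(y,y')\mapsto[y',w^{-1}yw]$. This form is invariant under $\Aut(J_v)$, which acts absolutely irreducibly on the elements of trace $0$ in $J_v$. Hence $Y_E(F_v)$ and $C_v$ are orthogonal for it, and on $C_v$ it is a multiple of $\langle\ ,\ \rangle$. As $C_v^\circ$ is stable under scalars, $\ell^\beta$ also vanishes on $\cS(Y_E(F_v))\otimes\cF\cS(C_v^\circ)\otimes W$. Lemma \ref{L:unc} now gives $\ell^\beta=0$.

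Conjugating by $T_0(F)$, we see that all nonconstant Fourier coefficients of $\ell$ along $U_\beta$ vanish. So $\ell$ is invariant under $U_\beta(F_v)$ and its $G(F)$-conjugates. The $M(F)$-conjugates of $U_\beta$ span the abelianization of $N$, so $\ell$ is invariant under $N(F_v)$.

We claim that $N_J(F_v)$ acts trivially on $(\Pi_v)_N$. Otherwise a nontrivial character $(0,x,y,0)$, with $x,y\in C_v$, is a quotient of $\Pi_v$. Every nonzero quadruple is $M_J(F_v)$-conjugate to one with first entry $1$, so this character lies in $\Omega$ by Proposition \ref{P:lambda}(i). Then (\ref{E:cone}) and (\ref{E:sharp}) give $x^*=y^*=0$. Since $E_v$ is a field, (\ref{E:split}) gives $x=y=0$, which proves the claim.

Thus $\ell$ is invariant under $N_J(F_v)$, and also under the opposite group, which is conjugate to it by an element of $G_2(F)$. These two groups generate a normal subgroup of $G_J^0(F_v)$ which acts nontrivially on the irreducible representation $\Pi_v$. Its coinvariants on $\Pi_v$ are therefore zero, and $\ell=0$.
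\end{proof}

By the Chebotarev density theorem, applied to an element of order $3$, there are infinitely many places at which $E_v$ is a field and $K'$ splits. At these places $C_0\otimes F_v$ is split.

\section{\bf Global Theta Lifting}\label{S:global}

\subsection{\bf Square-integrability.}
Let $C$ be an algebra of type $K$ over $F$, let $\Pi=\bigotimes'_v\Pi_v$, and let $\theta$ be as in (M3). The torus $T$ is anisotropic because $E$ is a field, so $[H_C]$ is compact.

\begin{prop}\label{P:L2}
The map which sends $\phi$ to the function $g\mapsto\theta(g\phi)$ on $[G]$ is a continuous map from $\Pi$ to $L^2([G])$.
\end{prop}

\begin{proof}
Embed $\R_{>0}$ diagonally in the archimedean part of $\A^\times$, normalized so that $|t|=t$, and put $a(s,t)=\varpi_\alpha(s)\varpi_\beta(t)$. The sum of the positive roots of $T_0$ in $G$, with multiplicities, is $18\alpha+10\beta$. By reduction theory there is a compact set $B\subset G(\A)$ such that
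\[ \int_{[G]}|\Phi|^2\ll\int_1^\infty\!\!\int_1^\infty\sup_{g\in B}|\Phi(a(s,t)g)|^2\,s^{-18}t^{-10}\,d^\times s\,d^\times t \]
for continuous $\Phi$ on $[G]$. It therefore suffices to prove that $\Phi(g)=\theta(g\phi)$ satisfies
\begin{equation}\label{E:growth}
|\Phi(a(s,t))|\ll_\epsilon s^{6+\epsilon}\,t^{4+\epsilon}\qquad(s,t\ge1),
\end{equation}
uniformly for $\phi$ in a bounded set of fixed level.

View $\Phi$ as an automorphic form on $G_J^0$. Let $p$ and $q$ be the constant term operators along $N_J$ and $V_J$; they commute. The functions $t\mapsto p\Phi(a(1,t)g)$ lie in a fixed finite-dimensional space spanned by functions $t^z(\log t)^j$. If an exponent $z$ occurs, then $\varpi_\beta(\A^\times)$ acts on some nonzero $N_J(\A)$-invariant functional on $\Pi$ by a Hecke character of absolute value $|\cdot|^{\mathrm{Re}\,z}$. Applying (M2) at a place where $J$ splits, we get $\mathrm{Re}\,z\le4$. In the same way, the exponents of $s\mapsto q\Phi(a(s,1)g)$ have real part $6$. Both statements pass to $pq\Phi$. Now write
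\[ \Phi=pq\Phi+p(1-q)\Phi+(1-p)q\Phi+(1-p)(1-q)\Phi. \]
By the standard approximation by constant terms \cite[I.2.10--I.2.12]{MW}, there is $j_0$ such that, at $a(s,t)$ and for every $j$, the terms containing $1-p$ are $O(t^{-j}(st)^{j_0})$ and the terms containing $1-q$ are $O(s^{-j}(st)^{j_0})$.

The first term satisfies (\ref{E:growth}) by the bounds on the exponents. The second is bounded on the strip $1\le t\le2$. As a function of $t$ it lies in the finite-dimensional space above, so it is $O(t^{4+\epsilon})$. Likewise the third term is $O(s^{6+\epsilon})$. The fourth is bounded.
\end{proof}

\subsection{\bf Adelic Fourier functionals.}\label{SS:adelic}
For $x\in J$, we now let $\lambda_x$ denote the Fourier coefficient of $\theta$ along $[N_J]$ for the character $\omega(x)$. Expansion along $N_J/N$ and Proposition \ref{P:lambda}(i) give
\begin{equation}\label{E:theta}
\theta_\Sigma=\sum_{c\in C,\ \Sigma(c)=\Sigma}\lambda_c.
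\end{equation}
The algebra $C$ is isomorphic to $C_0$ at almost all places, so Proposition \ref{P:exist} applies to $\theta$. Hence some $\lambda_c$ is nonzero. As $\lambda_x=\lambda_0\circ u(x)$, they are all nonzero. Fix $c\in C^\circ$. By local uniqueness, $\lambda_c$ is a product of local functionals $\lambda_{c,v}$, which we normalize to take the value $1$ on the spherical vector $\phi_v^0$ for almost all $v$.

For almost all $v$, the function $h\mapsto\lambda_{c,v}(h\phi_v^0)$ is the characteristic function of $H_C(\cO_v)$. Indeed, $\phi_v^0$ is fixed by $H_C(\cO_v)$ and $N_J(\cO_v)$. If the value at $h$ is nonzero, then $\omega(h^{-1}c)$ is trivial on $N_J(\cO_v)$, so $h^{-1}c$ is integral. This forces $h$ to be integral, since the orbit map is a closed immersion.

Let $\rho=\bigotimes'_v\rho_v$ be an irreducible unitary representation of $H_C(\A)$. For any linear form $\xi$ on $\rho^\vee=\bigotimes'_v\rho_v^\vee$, define $L_\xi$ by (\ref{E:L}), with the integral taken over $H_C(\A)$. Apply Proposition \ref{P:local} at the places of a large finite set, and let this set grow. The unramified computation shows that the resulting linear forms are compatible. So $\xi\mapsto L_\xi$ is an isomorphism
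\begin{equation}\label{E:adelic}
\Hom_\C(\rho^\vee,\C)\cong\Hom_{N(\A)}\Big({\bigotimes_v}'\,\Theta(\rho_v),\ \psi_{\Sigma(c)}\Big).
\end{equation}
For $h\in H_C(F)$, the element $m_hh$ lies in $G_J(F)$ and fixes $\omega(c)$, so it fixes $\lambda_c$. Thus (\ref{E:equiv}) becomes
\begin{equation}\label{E:equiv2}
L_\xi\circ m_h=L_{\xi\circ h}\qquad(h\in H_C(F)).
\end{equation}

\subsection{\bf Preservation of multiplicities.}
We now start from local data. For each place $v$, let $C_v$ be an algebra of type $K_v$ and let $\rho_v$ be an irreducible unitary representation of $H_{C_v}(F_v)$. Assume that, for almost all $v$, $C_v=C_0\otimes F_v$ and $\rho_v$ has a nonzero vector fixed by $H_{C_0}(\cO_v)$. Put
\[ \Theta={\bigotimes_v}'\,\Theta(\rho_v),\qquad \cV=\Hom_{G(F)}(\Theta,\C)=\Hom_{G(\A)}(\Theta,C^\infty([G])). \]
The restricted product is taken with respect to the images of the spherical vectors.

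Let $\cC$ be the set of isomorphism classes of algebras $C$ over $F$ with $C\otimes F_v\cong C_v$ for all $v$. They have type $K$. The set $\cC$ may be empty, and it is finite because localization on $H^1(F,T)$ has finite kernel. For $C\in\cC$, Lang's theorem lets us take the local isomorphisms to be integral almost everywhere. Then the $\rho_v$ define a representation $\rho_C$ of $H_C(\A)$. Put
\[ \cV_C=\Hom_{H_C(F)}(\rho_C^\vee,\C). \]
This space is finite-dimensional, since $[H_C]$ is compact.

\begin{thm}\label{T:pres}
(i) One has $\cV\cong\bigoplus_{C\in\cC}\cV_C$, and every element of $\cV$ maps $\Theta$ continuously into $L^2([G])$.

(ii) Suppose that $\cV\ne0$. Then $\pi(\rho_v)$ exists for all $v$, every element of $\cV$ factors through $\pi=\bigotimes'_v\pi(\rho_v)$, and the multiplicity of $\pi$ in the discrete spectrum is $\dim\cV$.
\end{thm}

\begin{proof}
(i) For each $C\in\cC$ fix $c\in C^\circ$. Let $\ell\in\cV$. By (\ref{E:adelic}), $\ell_{\Sigma(c)}=L_{\xi_C}$ for a unique $\xi_C$. This functional is fixed by $m_h$ for $h\in H_C(F)$, so $\xi_C\in\cV_C$ by (\ref{E:equiv2}). We show that $\ell\mapsto(\xi_C)$ is bijective.

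If $\ell\ne0$, Proposition \ref{P:exist} gives a nondegenerate $\Sigma$ with $\ell_\Sigma\ne0$. By Proposition \ref{P:local}, the algebra $C=C_\Sigma$ belongs to $\cC$. By Lemma \ref{L:M}, $\psi_\Sigma$ is $M(F)$-conjugate to $\psi_{\Sigma(c)}$. Hence $\xi_C\ne0$, and the map is injective.

Given $C\in\cC$ and $\xi\in\cV_C$, consider the global theta lift
\[ \ell(\phi\otimes f)=\int_{[H_C]}\theta(h\phi)\,\xi(hf)\,dh. \]
It lies in $\cV$. By (\ref{E:theta}) and Lemma \ref{L:fibre}(i), $\ell_\Sigma=0$ when $C_\Sigma\not\cong C$, while
\[ \ell_{\Sigma(c)}(\phi\otimes f)=\int_{[H_C]}\ \sum_{\gamma\in H_C(F)}\lambda_c(\gamma h\phi)\,\xi(hf)\,dh=L_\xi(\phi\otimes f). \]
So the map is surjective, and $\cV$ is spanned by theta lifts. These map continuously into $L^2([G])$, by Proposition \ref{P:L2} and the compactness of $[H_C]$.

(ii) Let $\cH\subset L^2([G])$ be the closed span of the images of all elements of $\cV$. An equivariant map from $\Theta$ to $L^2([G])$ takes values in the smooth vectors, which are smooth functions. Hence $\cV=\Hom_{G(\A)}(\Theta,\cH)$. The algebra $\End_{G(\A)}(\cH)$ acts faithfully on this finite-dimensional space by composition. So $\cH$ is a finite direct sum of irreducible representations.

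Let $\bigotimes'_v\pi_v$ be one of the summands. It receives a nonzero map from $\Theta$, so each $\pi_v$ is a quotient of $\Theta(\rho_v)$. By Proposition \ref{P:exist} the summand has a nonzero nondegenerate Fourier coefficient, so each $\pi_v$ is nondegenerate. By Corollary \ref{C:unique}, $\pi_v=\pi(\rho_v)$, and $\Hom_{G(\A)}(\Theta,\pi)$ is a line. Thus $\cH$ is a sum of $\dim\cV$ copies of $\pi$. Finally, every copy of $\pi$ in $L^2([G])$ receives a nonzero map from $\Theta$, and so lies in $\cH$.
\end{proof}

\section{\bf A-packets and Multiplicity Formula}\label{S:AMF}

\subsection{\bf A-parameters.}
We recall the parameters considered in \cite[\S 3.5]{GS}. The centralizer of $\psi(\SL_2(\C))$ in $\PGSO_8(\C)$ is $\hat T\rtimes\langle s_0\rangle$, where
\[ \hat T=\{(t_1,t_2,t_3)\in(\C^\times)^3:t_1t_2t_3=1\} \]
and the involution $s_0\in G_2(\C)$ inverts $\hat T$. The diagram automorphisms fix $s_0$ and permute the $t_i$. The restriction of $\psi$ to the Weil group $W_F$ has the form $w\mapsto\varphi(w)\kappa(w)$. Here $\kappa:W_F\to\langle s_0\rangle\times S_3$ classifies a pair $(K,E)$, and $\varphi$ is a cocycle with values in $\hat T$. With the action through $\kappa$, $\hat T$ is the dual of the torus (\ref{E:torus}). So $\varphi$ gives an automorphic character $\chi$ of $T$, which is unitary as $[T]$ is compact. One writes $\psi=\psi_{E,K,[\chi]}$.

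Let $S_\psi$ and $S_{\psi_v}$ be the component groups of the centralizers of $\psi$ and of its localizations. Let $\Delta:S_\psi\to S_{\psi,\A}=\prod_vS_{\psi_v}$ be the diagonal map. Put $A=\hat T^{W_F}$, which is finite, and $A_v=\pi_0(\hat T^{W_{F_v}})$.

\subsection{\bf Duality for $T$.}
We use the following standard facts \cite{La,Ko,Mi}. Their global parts use the Hasse principle for $H^1(F,T)$, which holds for all tori of dimension $2$ \cite{V}.
\begin{itemize}
\item[(T1)] The groups $H^1(W_{F_v},\hat T)$ and $H^1(W_F,\hat T)$ are the groups of quasi-characters of $T(F_v)$ and of $[T]$.
\item[(T2)] One has $H^1(F_v,T)=\Irr(A_v)$. Localization identifies $H^1(F,T)$ with the group of characters of $\prod_vA_v$ which are trivial on $A$.
\item[(T3)] The modules $T[2]$ and $\hat T[2]$ are Cartier dual, so there is a cup product pairing
\[ \langle\ ,\ \rangle_v:H^1(F_v,T[2])\times H^1(F_v,\hat T[2])\longrightarrow\{\pm1\}. \]
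For two global classes, the product of the local pairings is $1$. The Kummer map $\partial:T(F_v)\to H^1(F_v,T[2])$ is adjoint to the map $H^1(F_v,\hat T[2])\to H^1(W_{F_v},\hat T)$. The Kummer map $A_v\to H^1(F_v,\hat T[2])$ is adjoint to the map $H^1(F_v,T[2])\to H^1(F_v,T)$.
\end{itemize}

We also need the following lemma. It is \cite[Prop. 14.1(ii)]{GS}, and the proof follows the one given there.

\begin{lemma}\label{L:char}
If $\chi'$ is an automorphic character of $T$ with $\chi'_v\in\{\chi_v,\chi_v^{-1}\}$ for all $v$, then $\chi'\in\{\chi,\chi^{-1}\}$.
\end{lemma}

\begin{proof}
If $K$ is split, let $L=E$ and let $j:L^\times\to T=E^\times/F^\times$ be the projection. Otherwise let $L=E\otimes K$ and $j(x)=x/\bar x$. In both cases $j$ is surjective on $F_v$-points. To see this in the second case, suppose that $x\bar x=a\in F_v^\times$. Then $y=N_{L/K}(x)/a\in K_v^\times$ satisfies $y\bar y=a$, and Hilbert's Theorem 90 applies to $x/y$.

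At each place of $L$, one of the Hecke characters $\mu_1=(\chi'/\chi)\circ j$ and $\mu_2=(\chi'\chi)\circ j$ is trivial. So their partial $L$-functions satisfy
\[ \zeta_L^S(s)\,L^S(s,\mu_1\mu_2)=L^S(s,\mu_1)\,L^S(s,\mu_2). \]
The left side has a pole at $s=1$, so $\mu_1$ or $\mu_2$ is trivial.
\end{proof}

\subsection{\bf Two cohomology classes.}\label{SS:classes}
The following constructions apply over $k=F$ and over $k=F_v$, and they commute with localization.

An element $s=u^2s_0$, with $u\in\hat T$, centralizes $\psi$ if and only if the cocycle
\[ w\mapsto\varphi(w)\,w(u)/u \]
takes values in $\hat T[2]$. Let $\delta(s)\in H^1(k,\hat T[2])$ be its class, which is a lift of the class of $\varphi$. By (T1), such an $s$ exists exactly when the corresponding character has trivial square. Thus $S_\psi=A$ if $\chi^2\ne1$, and $S_\psi\cong A\rtimes\Z/2\Z$, with action by inversion, if $\chi^2=1$. The same holds locally. Together with the Kummer map, $\delta$ is the connecting homomorphism for the covering $\Spin_8(\C)\to\PGSO_8(\C)$, which over $\hat T$ is the squaring map.

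On the other side, let $C$ be an oriented algebra of class $z$, and let $g\in H_C(k)\smallsetminus T(k)$. The oriented isomorphisms $C_0\to C$ which carry $\sigma$ to $g$ form a $T[2]$-torsor. Its class $a(g)\in H^1(k,T[2])$ is a lift of $z$. If $t=u^2$ then $tg=ugu^{-1}$, so $a(tg)=\partial(t)\,a(g)$ for $t\in T(k)$.

Over $F_v$, put $\langle g,s\rangle_v=\langle a(g),\delta(s)\rangle_v$. By (T3),
\begin{equation}\label{E:bilinear}
\langle tg,s's\rangle_v=\chi_v(t)\,z(s')\,\langle g,s\rangle_v\qquad(t\in T(F_v),\ s'\in A_v).
\end{equation}

\subsection{\bf Local A-packets.}
Let $\eta_v\in\Irr(S_{\psi_v})$. Choose a character $z\in\Irr(A_v)=H^1(F_v,T)$ contained in $\eta_v$, and let $C_{\eta_v}$ be the oriented algebra of class $z$. We define an irreducible representation $\rho_{\eta_v}$ of $H_{C_{\eta_v}}(F_v)$ whose restriction to $T(F_v)$ contains $\chi_v$.

\begin{itemize}
\item Suppose that $z^2\ne1$ or $\chi_v^2\ne1$. Then $\eta_v$ is the only irreducible representation containing $z$, and there is only one irreducible representation containing $\chi_v$. We call it $\rho_{\eta_v}$.

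\item Suppose that $z^2=1$ and $\chi_v^2=1$. Then $z$ and $\chi_v$ each have two extensions, and we match them by the rule
\begin{equation}\label{E:rule}
\rho_{\eta_v}(g)\,\eta_v(s)=\langle g,s\rangle_v\qquad(g\notin T(F_v),\ s\notin A_v).
\end{equation}
By (\ref{E:bilinear}), if this holds for one pair $(g,s)$ then it holds for all.
\end{itemize}

There is a choice between $z$ and $z^{-1}$ only when $z^2\ne1$ and $\chi_v^2=1$. It then affects only the orientation, which we now forget. From \S\ref{SS:orient} and the construction we obtain the following property. If $C$ is an oriented algebra of class $z$, then
\begin{equation}\label{E:star}
\text{$\eta_v$ contains $z$}\iff\text{$C\cong C_{\eta_v}$ and $\rho_{\eta_v}$ contains $\chi_v$,}
\end{equation}
where the last condition refers to the orientation of $C$. If $\eta_v=1$, then $C_{\eta_v}=C_0\otimes F_v$ and $\rho_{\eta_v}$ has a vector fixed by $\sigma$, since $a(\sigma)=1$. For almost all $v$ this vector is fixed by $H_{C_0}(\cO_v)$.

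The injection $\eta_v\mapsto(C_{\eta_v},\rho_{\eta_v})$ is the labelling $j_{\psi_v}$ of \cite[\S 16.4]{GS}. In the first case the two definitions are the same. In the second, $a=a(g)$ is the class of the rank $1$ subalgebra fixed by $g$, so $g$ represents the element called $g_C(a)$ there. The rule (\ref{E:rule}) matches the character $\langle a,\delta(\cdot)\rangle_v$ with the extension of $\chi_v$ which is trivial on $g$, and it commutes with twisting by the sign characters. This is the prescription of \cite{GS}, both for $\chi_v\ne1$ and for $\chi_v=1$.

\subsection{\bf The count.}
Let $\eta=\otimes_v\eta_v\in\Irr(S_{\psi,\A})$, so that $\eta_v=1$ for almost all $v$. Put
\[ m_\eta=\dim\Hom_{S_\psi}(\eta\circ\Delta,\C)=\dim\eta^{S_\psi}. \]
Let $\cC$ and $\cV_C$ be attached to the local data $(C_{\eta_v},\rho_{\eta_v})$.

\begin{prop}\label{P:count}
One has $\sum_{C\in\cC}\dim\cV_C=m_\eta$.
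\end{prop}

\begin{proof}
Let $\cZ$ be the set of $z\in H^1(F,T)$ such that $\eta_v$ contains $z_v$ for all $v$. The restriction of $\eta$ to $\prod_vA_v$ is multiplicity free. By (T2), $\eta^A$ is a direct sum of lines indexed by $\cZ$.

Let $C\in\cC$, and let $\xi$ be an $H_C^0(F)$-invariant linear form on $\rho_C^\vee$. Expand the functions $t\mapsto\xi(tf)$ in Fourier series on the compact group $[H_C^0]$. By Lemma \ref{L:char}, only $\chi$ and $\chi^{-1}$ can occur, so $\xi$ is a sum of at most two eigenfunctionals for $H_C^0(\A)$. Each $\rho_{\eta_v}$ is multiplicity free on $H_C^0(F_v)$. So by (\ref{E:star}), the space of such $\xi$ is spanned by one line for each orientation of $C$ whose class lies in $\cZ$. If both orientations qualify, the two lines are distinct exactly when $\chi^2\ne1$. Conversely, by (\ref{E:star}), every $z\in\cZ$ is the class of an orientation of some $C\in\cC$.

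Suppose that $\chi^2\ne1$. Then $S_\psi=A$ and $m_\eta=\#\cZ$. Let $C$ have orientations of classes $z$ and $z^{-1}$. If $z^2\ne1$, then $H_C(F)=H_C^0(F)$. If $z^2=1$, then $H_C(F)$ exchanges the two orientations, and hence the two lines. In either case $\dim\cV_C=\#(\cZ\cap\{z,z^{-1}\})$. Summing over $C$ gives $\#\cZ$.

Suppose that $\chi^2=1$, and choose $s\in S_\psi\smallsetminus A$. It exchanges the lines of $\eta^A$ indexed by $z$ and $z^{-1}$. So a pair $z\ne z^{-1}$ in $\cZ$ contributes $1$ to $m_\eta$, and for the corresponding algebra $\dim\cV_C=1$. If $z=z^{-1}$ lies in $\cZ$, then $\eta$ and $\rho_C$ are characters. Choose $g\in H_C(F)\smallsetminus T(F)$. By (\ref{E:rule}) and the product formula in (T3),
\[ \rho_C(g)\,\eta(s)=\prod_v\langle a(g),\delta(s)\rangle_v=1. \]
So $z$ contributes $1$ to both sides if $\eta(s)=1$, and $0$ to both sides otherwise.
\end{proof}

\subsection{\bf The main theorem.}
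Let $m_{disc}(\pi)$ denote the multiplicity of $\pi$ in the discrete spectrum of $G$.

\begin{thm}\label{T:main}
Let $E/F$ be a cubic extension of number fields, and let $\psi=\psi_{E,K,[\chi]}$ be an A-parameter of $G=\Spin_8^E$ as above.

(i) For each place $v$ and each $\eta_v\in\Irr(S_{\psi_v})$, the theta lift $\Theta(\rho_{\eta_v})$ has a unique nondegenerate irreducible unitary quotient $\pi_{\eta_v}$. Distinct $\eta_v$ give non-isomorphic representations.

(ii) For $\eta\in\Irr(S_{\psi,\A})$, put $\pi_\eta=\bigotimes'_v\pi_{\eta_v}$ and $\Theta_\eta=\bigotimes'_v\Theta(\rho_{\eta_v})$. Then
\[ m_{disc}(\pi_\eta)=\dim\Hom_{G(\A)}\big(\Theta_\eta,L^2([G])\big)=\dim\Hom_{S_\psi}(\eta\circ\Delta,\C). \]
Moreover, every equivariant map from $\Theta_\eta$ to $C^\infty([G])$ factors through $\pi_\eta$ and has square-integrable image.
\end{thm}

\begin{proof}
By Theorem \ref{T:pres}(i) and Proposition \ref{P:count}, the space $\cV$ attached to $\eta$ has dimension $m_\eta$, and it equals $\Hom_{G(\A)}(\Theta_\eta,L^2([G]))$.

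(i) Choose a place $v'\ne v$ at which $E_{v'}$ is a field. The centralizer of $\psi_{v'}$ is finite, so $S_\psi$ embeds in $S_{\psi_{v'}}$. Hence there is $\eta_{v'}$ with $(\eta_v\otimes\eta_{v'})^{S_\psi}\ne0$. Taking the trivial character at all other places, we obtain $\eta$ with $m_\eta>0$. By Theorem \ref{T:pres}(ii), $\pi_{\eta_v}=\pi(\rho_{\eta_v})$ exists. The other assertions are Corollary \ref{C:unique}.

(ii) For the trivial character $\eta=1$ we have $m_\eta=1$. Theorem \ref{T:pres}(ii) then shows that, for almost all $v$, the spherical vector has nonzero image in the member of the local packet labelled by $1$. So for every $\eta$ the product $\pi_\eta$ is defined and is a quotient of $\Theta_\eta$. If $m_\eta=0$, then $\cV=0$, and therefore $m_{disc}(\pi_\eta)=0$. If $m_\eta>0$, Theorem \ref{T:pres}(ii) gives the result.
\end{proof}

\noindent{\bf Remark.} In \cite{GS}, the member of the packet labelled by $\eta_v$ is by definition the theta lift of $\rho_{\eta_v}$, and their Theorem 16.8 is stated once this lift is known to be irreducible. An irreducible representation coincides with its nonzero quotients, so their $\pi_\eta$ is ours, and Theorem \ref{T:main}(ii) is their formula. The middle term shows that the formula holds for the full theta lift independently of its irreducibility.

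\end{document}
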